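\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Construction}[Definition]{Construction}
\newtheorem*{Remark}{Remark}
\renewcommand{\qedsymbol}{{\bf qed}}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\ko}{k_{\mathrm{out}}}
\newcommand{\ki}{k_{\mathrm{in}}}

\begin{document}
\title{Traps and the Tiling Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tiling Conjecture of Kim and Wilton is investigated for arbitrary minimal
diskbusting lists of words in a free group.

First, cycles in graphs with forbidden transitions are constructed. Suppose
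that at all vertices but one the forbidden transitions form blocks, none
containing more than half of the edges there. Under Whitehead's cut condition
the obstruction induced at the last vertex is again confined to such blocks.
The proof uses certain barriers, called traps.

Iterating this statement, we prove the conjecture in every rank with the
compactness of the surface omitted. In particular, the universal cover of the
square complex of the corresponding double is a union of convex non-flat
planes. The conjecture itself, which asks for a closed surface, is not settled.
\end{abstract}

\section{Introduction}
One approach to surface subgroups of doubles of free groups is the notion of
polygonality due to Kim and Wilton \cite{KW}, see also \cite{Kim,GW}. Given a
list $U$ of words, take polygons whose boundaries read powers of these words
and glue their sides in pairs. The list is called polygonal if this can be done
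such that the result is a closed surface, its $1$-skeleton is immersed in the
rose, and some vertex has valence at least three. The Tiling Conjecture states
that every minimal diskbusting list in a free group of rank at least two is
polygonal.

Kim and Oum \cite{KO} translated this into a problem on the Whitehead graph of
$U$. The link of a vertex of the surface is a cycle in that graph, and we may
regard such cycles as tiles. Two tiles fit along an edge of the rose iff they
use the same two occurrences of the corresponding generator. Thus two questions
arise. Can one go on attaching tiles forever without getting stuck? And if so,
can the tiling be closed up?

So far, the answers have been known only for special lists. Kim and Oum proved
the conjecture in rank two and for lists in which all generators occur equally
often \cite{KO}. Recently, Le and Tran \cite{LT} treated lists of total length
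at most $2n+4$ in rank $n$. For general diskbusting lists, Wilton \cite{Wil}
constructed closed surfaces which suffice to produce surface subgroups. However,
their $1$-skeleta are only $\pi_1$-injective and need not be immersed in the
given rose. Indeed, his theorem does not assume minimality, whereas there are
non-minimal diskbusting words for which already the first question has a
negative answer \cite{KW}.

In this paper we answer the first question affirmatively for all minimal
diskbusting lists. To our knowledge, this is the first existence theorem for
such immersed surfaces that restricts neither the rank, nor the length, nor the
frequencies of the generators. We do not answer the second question. In the
language of Kim and Oum the difference is the following. The conjecture asks
for a list of cycles in which certain pairs of multiplicities are equal. We
obtain a list in which, for each such pair, the two multiplicities are both
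zero or both positive.

Where is the difficulty? Attaching a tile creates new free sides, and some of
them may be impossible to continue. Hence certain transitions have to be
forbidden. This destroys some tiles, so further transitions have to be
forbidden, and so on. Counting the forbidden transitions is not enough to
control this process, because a cycle must not visit any vertex twice. What we
control is their shape: at every stage they lie inside the blocks of a
partition, none of whose blocks has more than half of the edges at its vertex.

The tools come from matching theory. Our traps are a version of the alternating
trees and blossoms of Edmonds \cite{Edm}. That paths avoiding transitions of
this shape can be handled by such methods is known, see Szeider \cite{Sz}. The
bound of one half appears in the work of Fleischner and Frank on compatible
circuit decompositions \cite{FF}, and our partition is reminiscent of the
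canonical partition of Kotzig and Lov\'asz \cite{LP}. The new point is
Theorem~\ref{thm:part}: under the cut condition that expresses minimality,
both the shape and the bound reproduce themselves.

This theorem is proven in Section~\ref{sec:cycles} and iterated in
Section~\ref{sec:turns}. In Section~\ref{sec:surf} we construct the surfaces,
and in Section~\ref{sec:planes} the convex planes.

\section{Notations}
All graphs may have parallel edges. For a set $S$ of vertices, $\delta(S)$ is
the set of edges with exactly one endpoint in $S$. We write
$\delta(v)=\delta(\{v\})$ and $d(v)=|\delta(v)|$. Paths do not repeat vertices.
A cycle is a connected $2$-regular subgraph; in particular, two parallel edges
form a cycle. A \df{turn} at $v$ is a two-element subset of $\delta(v)$. A
cycle has exactly one turn at each of its vertices.

Let $F$ be a free group with a fixed basis $A$ of $n\geq2$ elements, and let
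$T$ be its Cayley tree. Let $U$ be a finite list of non-trivial cyclically
reduced words; repetitions and proper powers are allowed. $U$ is \df{minimal}
iff no automorphism of $F$ reduces its total cyclic length. It is
\df{diskbusting} iff there is no non-trivial decomposition $F=F'*F''$ with
every word of $U$ conjugate into $F'$ or $F''$.

The \df{Whitehead graph} $W$ has vertex set $A\cup A^{-1}$ and one edge joining
$x$ and $y^{-1}$ for each occurrence of a cyclic subword $xy$ in $U$. It has no
loops. We use the following classical criterion in the form stated in
\cite[Section 3]{KO}: $U$ is minimal and diskbusting iff $W$ is connected and
\begin{equation}\label{eq:white}
 |\delta(S)|\geq d(v)\qquad\text{whenever $v\in S$ and $v^{-1}\notin S$.}
\end{equation}

Each word of $U$ defines a subdivided circle immersed in the rose $T/F$. A
\df{line} is a component of the pull-back of these circles to $T$, cf.\
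\cite{CM}. It is mapped isomorphically onto a bi-infinite geodesic of $T$;
different lines may have the same image. At a vertex $g\in T$ we identify the
vertex $v$ of $W$ with the tree edge from $g$ to $gv^{-1}$. Then the lines
through $g$ are precisely the edges of $W$. Seen from $gv^{-1}$, the same tree
edge is called $v^{-1}$. Following the lines along it gives a bijection
\[
 \sigma_v:\delta(v)\longrightarrow\delta(v^{-1}),\qquad
 \sigma_{v^{-1}}=\sigma_v^{-1},
\]
which does not depend on $g$. We also let $\sigma_v$ act on turns.

By \cite[Lemma 10]{KO}, $U$ is polygonal iff there is a finite list of cycles
of $W$, one of them of length at least three, in which every turn $\tau$ at
every vertex $v$ occurs exactly as often as $\sigma_v(\tau)$.

\section{A Construction Method for Cycles}\label{sec:cycles}
In this section $G$ is any finite graph without loops. We assume that every
vertex $u$ has a \df{target} $\bar u\neq u$ such that
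\begin{equation}\label{eq:cut}
 |\delta(S)|\geq d(u)\qquad
 \text{whenever $S$ contains exactly one of $u$ and $\bar u$.}
\end{equation}

\begin{Definition}
A partition of $\delta(u)$ is \df{admissible} iff each of its blocks has at
most $d(u)/2$ elements. A turn at $u$ \df{crosses} the partition iff its two
edges lie in different blocks.
\end{Definition}

We fix a vertex $v$ and an admissible partition $\Pi_u$ of $\delta(u)$ for
every $u\neq v$. A cycle is called \df{compatible} iff its turn at $u$ crosses
$\Pi_u$ for each of its vertices $u\neq v$. Our goal is

\begin{Theorem}\label{thm:part}
There is an admissible partition of $\delta(v)$ such that every turn crossing
it is the turn at $v$ of a compatible cycle.
\end{Theorem}

The idea is as follows. Start from $v$ along an edge $e$ and walk towards
$\bar v$. Some vertices can be entered through one block only. We label $e$ by
the last of these on the way to $\bar v$. Two edges that cannot be joined will
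get the same label, and \eqref{eq:cut} will show that no label is used by more
than half of the edges.

\subsection{Traps}
An \df{end} is a pair $(y,e)$ with $y\neq v$ and $e\in\delta(y)$. Its block is
the block of $\Pi_y$ containing $e$. If $e$ joins $y$ and $y'\neq v$, we call
$(y',e)$ the opposite end.

\begin{Definition}
A \df{source} is a pair $s=(y_0,b)$ with $y_0\neq v$ and $b\in\Pi_{y_0}$.

Let $y_0,e_1,y_1,\ldots,e_m,y_m$, $m\geq0$, be a path in $G-v$. Its
\df{arrival block} is $b$ at $y_0$, and the block of $(y_i,e_i)$ at $y_i$ for
$i>0$. It is an \df{$s$-path} iff $e_{i+1}$ is not in the arrival block at
$y_i$ for all $i<m$. It \df{leads to} the end $(y_m,e)$ iff $e$ is not in the
arrival block at $y_m$.
\end{Definition}

We will frequently use the following observation.
\begin{itemize}
\item[(R)] Let a $(y_0,b)$-path lead to an end $(y,e)$ with block $b'$. Then
the reversed path is a $(y,b')$-path whose arrival block at $y_0$ differs
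from~$b$.
\end{itemize}
This is also true for paths of length zero.

\begin{Definition}
A \df{cell} consists of a set $Z$ of vertices of $G-v$, a vertex $u\in Z$,
called its \df{gate}, and a block $b_u\in\Pi_u$, such that every
$y\in Z\setminus\{u\}$ is reached inside $Z$ by two $(u,b_u)$-paths with
different arrival blocks at $y$.

The ends $(u,e)$ with $e\in b_u$ are called \df{inner}. All other ends at
vertices of $Z$ are called \df{outer}.
\end{Definition}

Thus, for every outer end, some $(u,b_u)$-path inside $Z$ leads to it.

\begin{Definition}
A \df{cell tree} for a source $s$ is a family of pairwise disjoint cells,
arranged as a rooted tree, such that
\begin{itemize}
\item the gate and the block of the root are given by $s$, and
\item every other cell is joined to its parent by a chosen edge, whose end in
the parent is outer and whose end in the cell itself is inner.
\end{itemize}
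It is a \df{trap} iff the opposite of any outer end, if it exists, is either an
inner end of some cell or an outer end of the same cell.
\end{Definition}

\begin{Lemma}\label{lem:exist}
Every source has a trap.
\end{Lemma}
\begin{proof}
The source alone is a cell tree. Choose a cell tree covering as many vertices
as possible and, subject to this, having as few cells as possible. Let $e$ join
$y$ and $y'$ in $G-v$, with $(y,e)$ outer.

If $y'$ were not covered, we could attach the cell $\{y'\}$ with the block of
$(y',e)$. Hence it remains to exclude that $(y',e)$ is an outer end of another
cell. Suppose that it is. Let $Z_0$ be the last common ancestor of the two
cells, and let
\[
 Z_0,Z_1,\ldots,Z_p\ni y\qquad\text{and}\qquad Z_0,Z_1',\ldots,Z_q'\ni y'
\]
be the two branches, $p+q\geq1$. Denote the gate of $Z_i$ by $u_i$ and its
block by $b_i$. We show that the union $Z$ of these cells is a cell with gate
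$u_0$ and block $b_0$. The vertices of $Z_0$ satisfy the condition already. By
symmetry, it suffices to consider those of $Z_i$ with $i\geq1$.
\begin{itemize}
\item Passing through $Z_0,\ldots,Z_{i-1}$ along the chosen edges, we get a
$(u_0,b_0)$-path that arrives at $u_i$ through $b_i$ and meets $Z_i$ only
there. Continuing inside $Z_i$, we reach each vertex of $Z_i\setminus\{u_i\}$
with two different arrival blocks.
\item To reach $u_i$ through another block, follow the second branch to the
end $(y',e)$ and cross $e$. By (R) we can go on inside $Z_p$ to $u_p$, arriving
outside $b_p$. If $i<p$, we may therefore leave along the chosen edge of $Z_p$.
It takes us to an outer end of $Z_{p-1}$, where (R) applies again. Eventually
we arrive at $u_i$ outside $b_i$. No cell is visited twice, so this is a path.
\end{itemize}
Replace the merged cells by $Z$, and make their remaining children the children
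of $Z$. Since outer ends remain outer, this is a cell tree. It covers the same
vertices with fewer cells, a contradiction.
\end{proof}

The name is explained by the next lemma.

\begin{Lemma}\label{lem:conf}
Let $\Tr$ be a trap. Let $s'$ be a source which either consists of a gate of
$\Tr$ and its block, or lies at a vertex not covered by $\Tr$.

If an $s'$-path meets a cell, then it meets this cell first at its gate $u$,
with arrival block $b_u$, and it never returns to the cell after leaving it.
\end{Lemma}
\begin{proof}
We use induction along the path. The assertion holds at its initial vertex.
Suppose the path enters a cell along an edge $e$ coming from a vertex $y$
outside this cell.
\begin{itemize}
\item If $y$ is not covered, then the opposite of $(y,e)$ is not outer, by the
definition of a trap. So it is inner.
\item If $y$ is covered, then $(y,e)$ is outer. This is clear if $y$ is not a
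gate. If $y$ is a gate, then its arrival block is $b_y$ by induction, whence
$e\notin b_y$. Again the opposite end is inner.
\end{itemize}
Thus a cell can be entered only through the block of its gate. A path visits
this gate at most once.
\end{proof}

\begin{Corollary}\label{cor:char}
Let $\Tr$ be a trap for $s$.
\begin{enumerate}
\item A vertex is covered iff it is reached by an $s$-path.
\item A covered vertex is a gate iff all $s$-paths to it have the same arrival
block. For a gate $u$ this block is $b_u$.
\item An end is outer iff some $s$-path leads to it.
\item The gate of the cell containing $y$ is the last gate on any $s$-path
to $y$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Following the cell tree from the root, we reach any gate $u$ by an $s$-path
that arrives through $b_u$ and meets the cell of $u$ only in $u$. It can be
continued by any $(u,b_u)$-path inside that cell. So every covered vertex is
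reached, every covered vertex other than a gate has two arrival blocks, and
every outer end is led to.

On the other hand, by Lemma~\ref{lem:conf}, an $s$-path arrives at a gate $u$
only through $b_u$. Hence it leaves covered vertices only along outer ends, and
therefore never reaches an uncovered vertex. This gives the first three
assertions. The last one is contained in Lemma~\ref{lem:conf}.
\end{proof}

In particular, the cells, their gates and their blocks depend only on $s$.

\subsection{Counting the Ends}
Let $\Tr$ be a trap and $R$ the set of covered vertices. We denote by $\ko$ and
$\ki$ the numbers of edges at $v$ whose other endpoint gives an outer and an
inner end, respectively. Let $r$ be the number of edges of $G-v$ joining $R$ to
an uncovered vertex.

\begin{Lemma}\label{lem:count}
We have $\ko\geq\ki+r$.
\end{Lemma}
\begin{proof}
Call an outer end an exit if its edge goes to $v$ or its opposite end is inner.
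Let $Z$ be a cell with gate $u$, and let $o(u)$ be the number of its exits. We
claim that $o(u)\geq|b_u|$.
\begin{itemize}
\item Let $\bar u\notin Z$. For every edge of $\delta(Z)$ the end lying in $Z$
is inner or an exit. By admissibility and \eqref{eq:cut},
\[
 2|b_u|\leq d(u)\leq|\delta(Z)|\leq|b_u|+o(u).
\]
\item Let $\bar u\in Z$, and set $S:=Z\setminus\{u\}$. For every edge of
$\delta(S)$ the end lying in $S$ is outer. It is an exit unless the edge
belongs to $\delta(u)\setminus b_u$. By \eqref{eq:cut},
\[
 d(u)\leq|\delta(S)|\leq d(u)-|b_u|+o(u).
\]
\end{itemize}
This proves the claim.

Let $j$ be the number of inner ends whose opposite end is outer. There are
$\ko+j$ exits altogether. Besides those $j$ inner ends, there are the $\ki$
inner ends of edges at $v$. Moreover, each of the $r$ edges from $R$ to an
uncovered vertex of $G-v$ has an inner end in $R$. Summing over all gates gives
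\[
 \ko+j=\sum_u o(u)\geq\sum_u|b_u|\geq j+\ki+r.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:half}
\begin{enumerate}
\item If $\ki\geq1$, then $\bar v\in R$.
\item If $\bar v\in R$, then $\ko\geq d(v)/2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Suppose $\bar v\notin R$. Applying \eqref{eq:cut} to $R\cup\{v\}$ we get
\[
 d(v)\leq r+\bigl(d(v)-\ki-\ko\bigr).
\]
Together with Lemma~\ref{lem:count} this yields $\ko\geq\ki+r\geq2\ki+\ko$,
i.e., $\ki=0$.

Now suppose $\bar v\in R$. Applying \eqref{eq:cut} to $R$ and using
Lemma~\ref{lem:count} again, we get $d(v)\leq\ko+\ki+r\leq2\ko$.
\end{proof}

\subsection{The Partition}
For $e\in\delta(v)$ let $y_e$ be the other endpoint of $e$. Let $s_e$ be the
source consisting of $y_e$ and the block of $(y_e,e)$, and let $\Tr_e$ be a
trap for $s_e$. The end $(y_e,e)$ is inner in $\Tr_e$. By
Proposition~\ref{prop:half}, some cell of $\Tr_e$ contains $\bar v$.

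\begin{Definition}
The \df{label} of $e$ is the pair $(u,b_u)$, where $u$ is the gate of the cell
of $\Tr_e$ containing $\bar v$.
\end{Definition}

\begin{Lemma}\label{lem:same}
If a turn $\{e,f\}$ at $v$ lies on no compatible cycle, then $e$ and $f$ have
the same label.
\end{Lemma}
\begin{proof}
An $s_e$-path leading to $(y_f,f)$ would form a compatible cycle together with
$e$ and $f$. So, by Corollary~\ref{cor:char}, the end $(y_f,f)$ is not outer in
$\Tr_e$. Hence Lemma~\ref{lem:conf} applies to the trap $\Tr_e$ and the source
$s_f$.

Let $(u,b)$ be the label of $e$, and let $Z\ni\bar v$ be the corresponding cell
of $\Tr_e$. Choose an $s_f$-path $P$ to $\bar v$; it exists because $\Tr_f$
covers $\bar v$. By Lemma~\ref{lem:conf}, $P$ enters $Z$ at $u$ and stays in
$Z$ afterwards.
\begin{itemize}
\item By the same lemma, every $s_f$-path to $u$ arrives through $b$. Thus $u$
is a gate of $\Tr_f$ with block $b$.
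\item The part of $P$ up to $u$ meets $Z$ only in $u$. It can be continued by
any $(u,b)$-path inside $Z$. Thus every vertex of $Z\setminus\{u\}$ is reached
by $s_f$-paths with two different arrival blocks, and is not a gate of $\Tr_f$.
\end{itemize}
Consequently, $u$ is the last gate of $\Tr_f$ on $P$. By
Corollary~\ref{cor:char}, the label of $f$ is $(u,b)$.
\end{proof}

\begin{Lemma}\label{lem:size}
At most $d(v)/2$ edges have the same label.
\end{Lemma}
\begin{proof}
Let $(u,b)$ be the label of some edge. We regard it as a source and choose a
trap $\Tr$ for it. By the definitions of a label and of a cell, there is a
$(u,b)$-path to $\bar v$. So $\Tr$ covers $\bar v$, and
Proposition~\ref{prop:half} gives $\ko\geq d(v)/2$ for $\Tr$.

Let $e$ be any edge with label $(u,b)$. If $(y_e,e)$ were outer in $\Tr$, a
$(u,b)$-path would lead to it. By (R), there would be an $s_e$-path arriving at
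$u$ outside $b$. This is impossible, since $u$ is a gate of $\Tr_e$ with block
$b$. Hence at most $d(v)-\ko\leq d(v)/2$ edges have this label.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:part}]
Partition $\delta(v)$ according to the labels and apply Lemmata
\ref{lem:same} and \ref{lem:size}.
\end{proof}

\begin{Remark}
A turn inside one block of this partition may well lie on a compatible cycle.
In general, ``lying on no compatible cycle'' is not a transitive relation. This
is why we work with labels.
\end{Remark}

\section{Extendable Turns}\label{sec:turns}
From now on $U$ is minimal and diskbusting. By \eqref{eq:white} the graph $W$
satisfies \eqref{eq:cut} with $\bar u:=u^{-1}$.

\begin{Lemma}\label{lem:two}
Every vertex of $W$ has at least two different neighbours.
\end{Lemma}
\begin{proof}
Since $W$ is connected, $d(v)\geq1$ for all $v$. Suppose all edges at $v$ go to
the same vertex $u$. If $u=v^{-1}$, then $d(u)=d(v)$ shows that $\{u,v\}$ is a
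component of $W$, contradicting $n\geq2$. Otherwise $S:=\{u,v\}$ contains $u$,
but not $u^{-1}$, and $|\delta(S)|=d(u)-d(v)<d(u)$. This contradicts
\eqref{eq:white}.
\end{proof}

\subsection{The Iteration}
\begin{Construction}\label{con:iter}
Let $\Op_v^0$ be the set of all turns at $v$.

A turn at $v$ belongs to $\Op_v^{m+1}$ iff it is the turn at $v$ of a cycle
whose turn $\tau_u$ at each of its other vertices $u$ satisfies
$\sigma_u(\tau_u)\in\Op^m_{u^{-1}}$.
\end{Construction}

By induction, $\Op_v^{m+1}\subseteq\Op_v^m$ for all $v$ and $m$. All these sets
are finite, so for large $m$ they no longer change. We denote the final sets by
$\Op_v$. They satisfy the recursion of Construction~\ref{con:iter} with the
superscripts omitted.

\begin{Proposition}\label{prop:open}
For every $v$ there is an admissible partition of $\delta(v)$ such that all
turns crossing it belong to $\Op_v$.
\end{Proposition}
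\begin{proof}
We prove the assertion for every $\Op_v^m$. For $m=0$ take the partition into
singletons; it is admissible by Lemma~\ref{lem:two}.

Given such partitions for $m$, let $\Pi_u$ be the preimage under $\sigma_u$ of
the partition at $u^{-1}$. It is admissible because $\sigma_u$ is a bijection.
If a cycle through $v$ is compatible with $(\Pi_u)_{u\neq v}$, then its turn at
$v$ belongs to $\Op_v^{m+1}$. Now Theorem~\ref{thm:part} provides the partition
for $m+1$.
\end{proof}

\begin{Definition}
A turn $\tau$ at $v$ is \df{extendable} iff $\tau\in\Op_v$ and
$\sigma_v(\tau)\in\Op_{v^{-1}}$. We denote by $\Cy$ the set of cycles all of
whose turns are extendable.
\end{Definition}

Obviously, $\tau$ is extendable iff $\sigma_v(\tau)$ is.

\begin{Lemma}\label{lem:closed}
Every extendable turn lies on a cycle in $\Cy$.
\end{Lemma}
\begin{proof}
Let $\tau$ be an extendable turn at $v$. As $\tau\in\Op_v$, it lies on a cycle
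$C$ with $\sigma_u(\tau_u)\in\Op_{u^{-1}}$ at all vertices $u\neq v$ of $C$. By
assumption, this condition holds at $v$, too. Hence $C$ itself shows that
$\tau_u\in\Op_u$ for each of its vertices $u$. Thus $C\in\Cy$.
\end{proof}

\subsection{Lines with the Same Image}
We still have to find extendable turns. Moreover, we must avoid the trivial
surfaces formed by two lines with the same image. These occur if $U$ contains,
e.g., a proper power or a repetition.

\begin{Definition}
Two edges of $W$ are \df{twins} iff the lines they determine at a vertex of $T$
have the same image.
\end{Definition}

This is an equivalence relation, and twins have the same endpoints in $W$.
Two edges at $v$ are twins iff their images under $\sigma_v$ are.

\begin{Lemma}\label{lem:twin}
Let $e,e',f\in\delta(v)$, where $e'$ is a twin of $e$ and $f$ is not. If
$\{e,f\}\in\Op_v$, then $\{e',f\}\in\Op_v$.
\end{Lemma}
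\begin{proof}
We may assume $e'\neq e$, and we prove the assertion for all $\Op_v^m$ by
induction. The case $m=0$ is trivial.

Let $C$ be a cycle showing $\{e,f\}\in\Op_v^{m+1}$. Let $u$ be the other
endpoint of $e$ and $\{e,h\}$ the turn of $C$ at $u$. If $C$ has length two,
then $h=f$. Otherwise no other edge of $C$ is parallel to $e$. In both cases
$h$ is not a twin of $e$, and $e'\notin C$.

Replacing $e$ by $e'$ gives a cycle whose turns differ from those of $C$ only
at $v$ and $u$. By induction, $\sigma_u(\{e,h\})\in\Op^m_{u^{-1}}$ implies
$\sigma_u(\{e',h\})\in\Op^m_{u^{-1}}$. Hence $\{e',f\}\in\Op_v^{m+1}$.
\end{proof}

\begin{Proposition}\label{prop:partner}
For every $e\in\delta(v)$ there is an $f\in\delta(v)$, not a twin of $e$, such
that $\{e,f\}$ is extendable.
\end{Proposition}
\begin{proof}
Let $K$ be the twin class of $e$, and set $D:=\delta(v)\setminus K$. We have
$|D|\leq d(v)-1$, and $D\neq\emptyset$ by Lemma~\ref{lem:two}. Define
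\[
 N:=\{f\in D\mid\{e,f\}\in\Op_v\},\qquad
 N':=\{f\in D\mid\sigma_v(\{e,f\})\in\Op_{v^{-1}}\}.
\]
Consider the partition given by Proposition~\ref{prop:open} at $v$.
\begin{itemize}
\item If $K$ is contained in one block, then $N$ contains the complement of
this block. So $|N|\geq d(v)/2$.
\item Otherwise, each $f\in D$ forms a crossing turn with some element of $K$.
So $N=D$ by Lemma~\ref{lem:twin}.
\end{itemize}
The same alternative holds for $N'$, using the partition at $v^{-1}$. In
particular, both sets are non-empty. If one of them equals $D$, they intersect.
Otherwise $|N|+|N'|\geq d(v)>|D|$, and they intersect as well.
\end{proof}

\section{Complete Surfaces}\label{sec:surf}
\begin{Definition}
A \df{complete surface} for $U$ consists of a non-empty subtree $S\subseteq T$
and a cycle $C_g$ of $W$ for each vertex $g\in S$, such that
\begin{itemize}
\item the edges of $S$ at $g$ are precisely the vertices of $C_g$, and
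\item if $g$ and $g'$ are adjacent in $S$, then the turns of $C_g$ and $C_{g'}$
at the edge between them consist of the same two lines.
\end{itemize}
It is \df{proper} iff some $C_g$ has length at least three. A line \df{lies on}
the surface iff it is an edge of some $C_g$.
\end{Definition}

Let a line be an edge of $C_g$. Then both of its tree edges at $g$ belong to
$S$, and the line is also an edge of $C_{g'}$ for both of its vertices $g'$
adjacent to $g$. By induction we get:
\begin{itemize}
\item[(L)] A line lying on a complete surface is contained in $S$ and is an
edge of $C_g$ for every vertex $g$ on it.
\end{itemize}
Thus, gluing a half-plane to each of these lines, we obtain a surface without
boundary. Its faces read the bi-infinite powers of words of $U$, and its
$1$-skeleton $S$ is immersed in the rose. This is the notion of a polygonal
surface with the finiteness conditions removed. Indeed, every closed polygonal
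surface gives a proper complete one: lift to $T$ a component of its
$1$-skeleton containing a vertex of valence at least three.

\subsection{Existence}
\begin{Theorem}\label{thm:main}
Let $U$ be a minimal diskbusting list in a free group of rank at least two.
Then every line lies on a proper complete surface.
\end{Theorem}
\begin{proof}
Choose a tree edge on the given line $\ell$. By
Proposition~\ref{prop:partner} there is a line $\ell'$ through this edge whose
image differs from that of $\ell$ and which forms an extendable turn with
$\ell$. This turn is extendable as seen from either endpoint of the edge.

We proceed outwards from this edge. Suppose a tree edge has received two lines
forming an extendable turn, and let $g$ be an endpoint of it that has not yet
been treated. By Lemma~\ref{lem:closed} we can choose a cycle $C_g\in\Cy$ with
this turn. The other vertices of $C_g$ are tree edges leading further outwards.
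We add them to $S$ and assign to them the corresponding turns of $C_g$. These
turns are extendable, so the construction can be continued at their other
endpoints.

Since $T$ is a tree, no vertex is treated twice. The result is a complete
surface on which $\ell$ and $\ell'$ lie.

These two lines share an edge, but have different images. So they separate at
some vertex $g$. By (L), both are edges of $C_g$, and they are not parallel in
$W$. Hence $C_g$ has length at least three.
\end{proof}

In the terms of Kim and Oum we obtain

\begin{Corollary}\label{cor:list}
Let $U$ be as in Theorem~\ref{thm:main}. Then there is a finite list of cycles
of $W$ such that
\begin{enumerate}
\item every edge of $W$ lies on one of the cycles,
\item one of the cycles has length at least three, and
\item a turn $\tau$ at $v$ occurs in the list iff $\sigma_v(\tau)$ does.
\end{enumerate}
\end{Corollary}
\begin{proof}
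Take $\Cy$. By Lemma~\ref{lem:closed}, the turns occurring in $\Cy$ are exactly
the extendable ones. This gives the third assertion and, together with
Proposition~\ref{prop:partner}, the first one. The second one holds because the
proof of Theorem~\ref{thm:main} uses only cycles in $\Cy$.
\end{proof}

\begin{Remark}
Minimality cannot be dropped. The word $abab^2ab^3$ is diskbusting, but not
polygonal \cite{KW}. Its Whitehead graph is the path $a,b^{-1},b,a^{-1}$ with
every edge tripled. All its cycles have length two, so it does not even have a
proper complete surface.
\end{Remark}

\subsection{Open Problem}
To prove the Tiling Conjecture, one has to choose non-negative multiplicities
for the cycles such that $\tau$ and $\sigma_v(\tau)$ occur equally often, with
some cycle of length at least three being used. Only cycles in $\Cy$ can appear
in such a solution, as induction on $m$ in Construction~\ref{con:iter} shows.

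It is tempting to count the cycles in a large finite part of a complete surface.
The two multiplicities then differ only by contributions from the boundary of
that part. But the tree $S$ branches, and this boundary is in general
comparable to the volume. So the error need not vanish in the limit. We have
not been able to remove it.

\section{Convex Planes}\label{sec:planes}
Let $X(U)$ be the square complex obtained from two copies of the rose by
attaching, for each word of $U$, a cylinder of height one whose two boundary
circles read this word in the two copies. Its fundamental group is the double
of $F$ along $U$.

The universal cover $\widetilde X$ consists of copies of $T$ and of strips
$\ell\times[0,1]$, arranged along the Bass--Serre tree. Each line in each copy
of $T$ bounds exactly one strip. The link of every vertex is the barycentric
subdivision of $W$. As $W$ has no loops, this is a simple bipartite graph.
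Hence $\widetilde X$ is CAT(0), cf.\ \cite{KO}.

We use the following standard fact, see \cite[Chapters II.4 and II.5]{BH} and
\cite[Section 2]{HW}. If the link of a connected subcomplex of a CAT(0) square
complex is, at each vertex, a full subgraph of the ambient link, then the
subcomplex is convex.

\begin{Theorem}\label{thm:planes}
Let $U$ be a minimal diskbusting list in a free group of rank at least two.
Then every square of $\widetilde X$ is contained in a convex subcomplex that is
homeomorphic to $\mathbb{R}^2$ and has a vertex of total angle at least $3\pi$.
\end{Theorem}
\begin{proof}
We construct a subcomplex $P$, starting with the strip containing the given
square.

Suppose a strip has been included and ends in a copy of $T$ that has not yet
been treated. By Theorem~\ref{thm:main}, its boundary line there lies on a
proper complete surface $(S,(C_g))$. We include $S$ and the strips bounded by
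all the lines lying on this surface. Then we repeat this step at the other ends
of the new strips. Since the copies of $T$ are arranged along a tree, none of
them is treated twice.

The resulting complex $P$ is connected. By (L), its link at a vertex $g$ is the
barycentric subdivision of $C_g$. This has three consequences.
\begin{itemize}
\item All links of $P$ are circles. So $P$ is a surface without boundary.
\item All links of $P$ are full. In fact, every edge of the subdivision of $W$
joins the midpoint of an edge $e$ to an endpoint of $e$. If this midpoint
belongs to the subdivided cycle, then so do both halves of $e$. Hence $P$ is
convex.
\item The total angle at $g$ is $\pi$ times the length of $C_g$. So it is at
least $3\pi$ somewhere.
\end{itemize}
A convex subset of a CAT(0) space is contractible. A contractible surface
without boundary is a plane.
\end{proof}

\section{Discussion}
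We have shown that Whitehead minimality removes every local obstruction to
polygonality. Starting from any line, the tiles can always be chosen such that
the construction never gets stuck. So a counterexample to the Tiling
Conjecture, if there is one, has to be aperiodic: it would admit proper
complete surfaces through all its lines, but no closed one.

Planes in doubles were known before in a coarser sense. For one-ended
hyperbolic groups, quasi-isometrically embedded hyperbolic planes exist by the
theorem of Bonk and Kleiner \cite{BK}. For hyperbolic one-ended doubles, Wilton's
theorem \cite{Wil} even provides surface subgroups. Theorem~\ref{thm:planes} is
of a different kind. Its planes are convex subcomplexes for the given square
structure, they pass through every square, and hyperbolicity is not assumed. On
the other hand, we do not know that any of them is periodic.

Finally, Theorem~\ref{thm:part} uses neither that the target of a vertex is its
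inverse nor that the targets come in pairs. It applies to any loopless graph in
which each vertex $u$ is joined to some other vertex by $d(u)$ edge-disjoint
paths. It may therefore be useful for links of other polygonal complexes, too.

\begin{thebibliography}{99}
\bibitem{BK}
M.~Bonk and B.~Kleiner.
\newblock Quasi-hyperbolic planes in hyperbolic groups.
\newblock {\em Proc. Amer. Math. Soc.}, {\bf 133}:2491--2494, 2005.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Springer, Berlin, 1999.

\bibitem{CM}
C.~H. Cashen and N.~Macura.
\newblock Line patterns in free groups.
\newblock {\em Geom. Topol.}, {\bf 15}:1419--1475, 2011.

\bibitem{Edm}
J.~Edmonds.
\newblock Paths, trees, and flowers.
\newblock {\em Canad. J. Math.}, {\bf 17}:449--467, 1965.

\bibitem{FF}
H.~Fleischner and A.~Frank.
\newblock On circuit decomposition of planar Eulerian graphs.
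\newblock {\em J. Combin. Theory Ser. B}, {\bf 50}:245--253, 1990.

\bibitem{GW}
C.~Gordon and H.~Wilton.
\newblock On surface subgroups of doubles of free groups.
\newblock {\em J. Lond. Math. Soc.}, {\bf 82}:17--31, 2010.

\bibitem{HW}
F.~Haglund and D.~T. Wise.
\newblock Special cube complexes.
\newblock {\em Geom. Funct. Anal.}, {\bf 17}:1551--1620, 2008.

\bibitem{Kim}
S.-h. Kim.
\newblock Geometricity and polygonality in free groups.
\newblock {\em Internat. J. Algebra Comput.}, {\bf 21}:235--256, 2011.

\bibitem{KO}
S.-h. Kim and S.-i. Oum.
\newblock Hyperbolic surface subgroups of one-ended doubles of free groups.
\newblock {\em J. Topol.}, {\bf 7}:927--947, 2014. arXiv:1009.3820.

\bibitem{KW}
S.-h. Kim and H.~Wilton.
\newblock Polygonal words in free groups.
\newblock {\em Q. J. Math.}, {\bf 63}:399--421, 2012.

\bibitem{LT}
Le Xuan Hoang and Tran Nguyen Nam Hung.
\newblock Surface subgroups of Baumslag doubles along short words.
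\newblock arXiv:2609.21191, 2026.

\bibitem{LP}
L.~Lov\'asz and M.~D. Plummer.
\newblock {\em Matching Theory}.
\newblock North-Holland, Amsterdam, 1986.

\bibitem{Sz}
S.~Szeider.
\newblock Finding paths in graphs avoiding forbidden transitions.
\newblock {\em Discrete Appl. Math.}, {\bf 126}:261--273, 2003.

\bibitem{Wil}
H.~Wilton.
\newblock Essential surfaces in graph pairs.
\newblock {\em J. Amer. Math. Soc.}, {\bf 31}:893--919, 2018.
\end{thebibliography}

\end{document}
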